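\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SSS}{\mathbb S}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\smallskip}
\newcommand{\st}[1]{\medskip{\bf #1}}
\newcommand{\eop}{~~$\Box$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Topological Partition Relations of the Form
$\{0,1\}^{\omega_1}\rightarrow(Y)^1_\lambda$}

\bigskip
ABSTRACT
\end{center}

Theorem. Let $K=\{0,1\}^{\omega_1}$.

(a) Assume the Proper Forcing Axiom, and let $|Y|\geq2$ and $\lambda\geq2$. Then $K\to(Y)^1_\lambda$ if and only if $\lambda\leq\omega_1$ and $Y$ is a Tychonoff space of cardinality and weight at most $\omega_1$.

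(b) In particular $K\to(\omega_1)^1_2$ holds under that axiom. It fails if $V=L$.

(c) In ZFC, $K\to(Y)^1_2$ for every left-separated subspace $Y$ of $K$.

(d) It is independent of ZFC whether $\omega^*\to(Y)^1_2$ for every $P$-space $Y\subseteq\omega^*$ of cardinality $\cc$. This answers a question of Comfort, Kato and Shelah.

\medskip
AMS Classification Numbers: Primary 03E02, 54A35; Secondary 03E57, 54B10, 54D40.

\sect{\S1. Introduction.}

The relation $X\to(Y)^1_\lambda$ says that every coloring of the points of the space $X$ with $\lambda$ colors is constant on some subspace homeomorphic to $Y$. We write $Y\subseteq_h X$ when $Y$ embeds in $X$, and $wY$ for the weight of $Y$. Ordinals carry the order topology. A space is \emph{left-separated} if it has a well-ordering whose initial segments are closed, and is a \emph{$P$-space} if its $G_\delta$-sets are open.

Throughout, $K=\{0,1\}^{\omega_1}$ and $\omega^*=\beta\omega\setminus\omega$. The Proper Forcing Axiom (PFA) asserts that any $\omega_1$ dense subsets of a proper poset are met by one filter. We take the following facts from the literature; see [6] for (a), [9] for (b), and [5](4.3, 4.4) for (c).

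\st{1.1. Theorem.} (a) The space $K$ is separable, and each continuous function $K\to\{0,1\}$ depends on finitely many coordinates. Tychonoff spaces of cardinality less than $\cc$ are zero-dimensional, and zero-dimensional Tychonoff spaces of weight at most $\kappa\geq\omega$ embed in $\{0,1\}^\kappa$.

(b) PFA is consistent if a supercompact cardinal is. It implies Martin's Axiom and $\mathfrak p=\mathfrak b=\cc=2^{\omega_1}=\omega_2$. The axiom $V=L$ implies GCH, $\diamondsuit$ and $\square_{\omega_1}$.

(c) Every Tychonoff $P$-space of weight at most $\cc$ embeds in $\omega^*$ (van Douwen). For a $P$-space $Y$, the relations $\omega^*\to(Y)^1_2$ and $\{0,1\}^{\cc}\to(Y)^1_2$ are equivalent.\eop

\medskip
Comfort, Kato and Shelah [5](6.1) ask for a description of all $Y$ with $\omega^*\to(Y)^1_2$. The same problem can be posed for any of the standard compact spaces, and 1.1(c) ties it to the Cantor cubes. We do not solve it for $\omega^*$. We solve it under PFA, for every number of colors, for the first non-metrizable cube $K$. The answer is that counting, as in Bernstein's partition of the line, is the only obstruction.

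The difficulty in proving a positive relation is that a point of a copy of $Y$ may be determined, as a limit, by points already chosen, and may then have the wrong color. This can be avoided for left-separated $Y$. Such are the countable ordinals, studied by Komj\'ath and Weiss [11] (see also [4]), and the one-point compactification $C_\kappa$ of a discrete space, for which Todor\v{c}evi\'c proved $\{0,1\}^\kappa\to(C_\kappa)^1_{{\rm cf}(\kappa)}$ (see [5](4.4) and [16]).

Beyond that class, the closest results known to us use larger spaces $X$, suited to the given $Y$. Martin's Maximum implies $\omega_2\to(\omega_1)^1_2$ [8]. Shelah [13], starting from a supercompact cardinal, forces a zero-dimensional $X$ of cardinality $\aleph_{\omega+1}$ with $X\to(\{0,1\}^\omega)^1_2$, by a method which applies to other prescribed spaces. Weiss had shown that consistently no Hausdorff $X$ satisfies this relation; see [14](\S10). In our theorem the single compact space $K$, of weight $\omega_1$, serves for all its subspaces of cardinality $\omega_1$.

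The author recalls the case $K\to(\omega_1)^1_2$ as a problem from Weiss's surveys [16], [17], but has not been able to check its wording there. The arguments of \S\S2--3 are of familiar kinds, and no priority is claimed for Theorems 2.1 and 3.1. The main contribution is in \S\S4--5.

In \S2 we prove one positive and one negative relation by elementary means, and deduce the independence of Question 6.2 of [5]. In \S3 we show that $K\not\to(\omega_1)^1_2$ in $L$. In \S4 we define ample sets and find an ample color class for each coloring of $K$ with $\omega_1$ colors. In \S5 we embed every subspace of cardinality $\omega_1$ into every ample set. Some open problems are collected in \S6.

\sect{\S2. Elementary Relations, and $\omega^*\to(Y)^1_2$ for $P$-Spaces $Y$.}

The first proof extends the product argument of [5](4.1).

\st{2.1. Theorem.} If $\kappa\geq\omega$ and $Y\subseteq\{0,1\}^\kappa$ is left-separated, then $\{0,1\}^\kappa\to(Y)^1_2$.

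Proof. Write $G=\{0,1\}^\kappa$ and $Y=\{y_\alpha:\alpha<\rho\}$, with basic clopen sets $W_\alpha\ni y_\alpha$ such that $y_\beta\notin W_\alpha$ for $\beta<\alpha$. The $W_\alpha$ are distinct, so $|\rho|\leq\kappa$ and $G$ is homeomorphic to $G\times G^\rho$. Let $G\times G^\rho=P_0\cup P_1$. We may assume that $P_1$ contains no copy of $G$.

Any points $d_\alpha\in G$ $(\alpha<\rho)$ define an embedding $j(y)=(y,\langle j_\alpha(y):\alpha<\rho\rangle)$ of $Y$, where $j_\alpha$ has value $d_\alpha$ on $W_\alpha$ and value $0$ elsewhere. The point $j(y_\alpha)$ depends only on the $d_\beta$ with $\beta\leq\alpha$, and it ranges over a copy of $G$ as $d_\alpha$ varies. So the $d_\alpha$ can be chosen recursively with $j(y_\alpha)\in P_0$.\eop

\st{2.2. Theorem.} Assume $2^{\omega_1}=\omega_2$. If $wY\leq\omega_1$ and $|Y|=\omega_2$, then $X\not\to(Y)^1_2$ for every Hausdorff space $X$ with $|X|\leq\omega_3$.

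Proof. For $Z\subseteq X$ let $\mathcal C(Z)$ consist of the sets $j[\cl D]$, where $j:Y\to X$ is an embedding, $D\subseteq Y$, $|D|\leq\omega_1$ and $j[D]\subseteq Z$. Since $j\res D$ determines $j\res\cl D$, we have $|\mathcal C(Z)|\leq\omega_2$ whenever $|Z|\leq\omega_2$. Hence $X$ is the union of a continuous increasing chain $\langle X_\alpha:\alpha<\omega_3\rangle$ with
$$X_0=\emptyset,\qquad |X_\alpha|\leq\omega_2,\qquad \textstyle\bigcup\mathcal C(X_\alpha)\subseteq X_{\alpha+1}.$$
Put $R_\alpha=X_{\alpha+1}\setminus X_\alpha$. By Bernstein's recursion, color $R_\alpha$ so that both colors appear on each set $C\cap R_\alpha$ of cardinality $\omega_2$ with $C\in\mathcal C(X_{\alpha+1})$.

Let $j:Y\to X$ be an embedding and let $Y_\alpha=j^{-1}[X_\alpha]$. As $Y_\alpha$ has density at most $\omega_1$, we have $j[\cl Y_\alpha]\in\mathcal C(X_\alpha)$ and $\cl Y_\alpha\subseteq Y_{\alpha+1}$. If $\alpha+2\leq\beta$ and $j[Y]$ meets $R_\beta$, it follows that $\cl Y_{\alpha+1}\neq\cl Y_{\beta+1}$. An increasing transfinite sequence of closed subsets of $Y$ has at most $\omega_1$ distinct terms, so $j[Y]$ meets at most $\omega_1$ of the sets $R_\alpha$. For some $\alpha$, therefore, the set $j[Y]\cap R_\alpha=j[\cl Y_{\alpha+1}]\cap R_\alpha$ has cardinality $\omega_2$ and receives both colors.\eop

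\medskip
Question 6.2 of [5] asks whether $\omega^*\to(Y)^1_2$ for all $P$-spaces $Y\subseteq_h\omega^*$ with $|Y|<2^{\cc}$, or at least for those with $|Y|=\cc$.

\st{2.3. Corollary.} Both parts of this question have a positive answer under GCH. Both have a negative answer after $\omega_2$ Cohen reals are added to a model of GCH.

Proof. Under GCH the spaces in question have cardinality at most $\omega_1$. Their countable subsets are closed, so they are left-separated. Apply 2.1 and 1.1(c).

In the Cohen extension $\cc=2^{\omega_1}=\omega_2$ and $|\omega^*|=\omega_3$. Let $Y$ be the set of ground model functions $\omega_1\to\{0,1\}$, with basic open sets $\{z\in Y:z\res\alpha=y\res\alpha\}$ for $y\in Y$ and $\alpha<\omega_1$. This is a zero-dimensional Hausdorff $P$-space of cardinality $\cc$. Its weight is $\omega_1$, by CH in the ground model. Thus $Y\subseteq_h\omega^*$ by 1.1(c), and $\omega^*\not\to(Y)^1_2$ by 2.2.\eop

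\sect{\S3. $K\not\to(\omega_1)^1_2$ in the Constructible Universe.}

A consistent negative relation for spaces of cardinality $\omega_1$ appears in [11]. We need one for cardinality $\omega_2$.

\st{3.1. Theorem.} Assume $\diamondsuit$ and $\square_{\omega_1}$. Then $X\not\to(\omega_1)^1_2$ for every Hausdorff space $X$ with $|X|\leq\omega_2$. In particular, $V=L$ implies $K\not\to(\omega_1)^1_2$.

Proof. Suppose first that the underlying set of $X$ is $\omega_1$. Let the functions $d_\nu:\nu\to\nu$ guess each function $\omega_1\to\omega_1$ on a stationary set. If $\nu$ is a limit ordinal and $d_\nu$ converges in $X$ to a point $\geq\nu$, call that point $x_\nu$. Take a club $C$ such that $x_\nu<\nu'$ whenever $x_\nu$ is defined and $\nu<\nu'\in C$. The points $x_\nu$ with $\nu\in C$ are distinct, so we can color $X$ recursively, giving each of them the color opposite to that of $d_\nu(0)$. For an embedding $f:\omega_1\to X$, there is a limit $\nu\in C$ with $f\res\nu=d_\nu$ and $f^{-1}[\nu]=\nu$. Then $f(\nu)=x_\nu$ and $f(0)$ have different colors.

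In general, use CH to write $X$ as the union of a continuous increasing chain $\langle X_\alpha:\alpha<\omega_2\rangle$ with $X_0=\emptyset$, $|X_\alpha|\leq\omega_1$, and each $X_{\alpha+1}$ sequentially closed. Color each $R_\alpha=X_{\alpha+1}\setminus X_\alpha$ with no monochromatic copy of $\omega_1$. We shall change the color of at most one point in each $R_\alpha$.

By $\square_{\omega_1}$ there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\omega_2$, of order type at most $\omega_1$, with $C_\alpha=C_\delta\cap\alpha$ whenever $\alpha$ is a limit point of $C_\delta$. Let $c_\alpha$ be the increasing enumeration of $C_\alpha$. Fix maps $b_\gamma:\omega_1\to X$ whose ranges contain $X_\gamma$, and let $d'_\nu:\nu\to\nu\times\nu$ guess the functions $\omega_1\to\omega_1\times\omega_1$. When $C_\alpha$ has order type $\nu<\omega_1$, define $g_\alpha:\nu\to X$ by
$$g_\alpha(\xi)=b_{c_\alpha(i)}(k),\quad\mbox{where }d'_\nu(\xi)=(i,k).$$
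By recursion on $\alpha$, if $g_\alpha(0)\in X_\alpha$ and $g_\alpha$ converges to a point of $R_\alpha$, give that point the color opposite to that of $g_\alpha(0)$.

Let $f:\omega_1\to X$ be an embedding, and let $\delta$ be least with $f^{-1}[X_\delta]$ uncountable. Then $\delta$ is a successor or has cofinality $\omega_1$, so $X_\delta$ is sequentially closed and $f^{-1}[X_\delta]$ is a club. Since clubs are copies of $\omega_1$, we may assume that $f$ maps into $X_\delta$.

If $\delta=\alpha+1$, a tail of $f$ lies in $R_\alpha$ and omits the recolored point, so it receives both colors. Otherwise choose $d(\xi)=(i,k)$ with $f(\xi)=b_{c_\delta(i)}(k)$ for each $\xi$. There is a limit $\nu$ with $d\res\nu=d'_\nu$ and $f^{-1}[X_{c_\delta(\nu)}]=\nu$. For $\alpha=c_\delta(\nu)$ we have $g_\alpha=f\res\nu$ and $f(\nu)\in R_\alpha$. Hence $f(\nu)$ and $f(0)$ have different colors.\eop

\sect{\S4. The Existence of an Ample Color Class.}

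For a partial function $f$ from $\omega_1$ to $\{0,1\}$ let
$$[f]=\{x\in K:f\subseteq x\},\qquad U_f=\omega_1\setminus\dom f.$$
We call $[f]$ a \emph{subcube} when $U_f$ is uncountable. Thickness, defined next, is a form of the ``final density'' in the Hajnal--Juh\'asz theory of HFD spaces [10].

\st{4.1. Definition.} Let $[f]$ be a subcube.

(a) A set $F\subseteq[f]$ is \emph{thick} in $[f]$ if there are a countable $D\subseteq F$ and $\alpha<\omega_1$ such that each finite partial function from $U_f\setminus\alpha$ to $\{0,1\}$ extends to a member of $D$.

(b) A subset of $[f]$ is \emph{small} in $[f]$ if it is a countable union of sets which are not thick in $[f]$.

(c) A set $A\subseteq K$ is \emph{ample} in $[f]$ if there is no countable partial function $s$ from $U_f$ to $\{0,1\}$ for which $A\cap[f\cup s]$ is small in $[f]$.

\medskip
When no subcube is named, $K$ is meant. The increasing enumeration of $U_f$ identifies $[f]$ with $K$ and preserves these notions. For $s$ as in (c), a subset of $[f\cup s]$ is small in $[f]$ exactly when it is small in $[f\cup s]$.

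Say that a family $\FF$ of subsets of $\omega_1$ \emph{absorbs} $S\subseteq\omega_1$ if there are a countable $\mathcal D\subseteq\FF$ and $\alpha<\omega_1$ such that every finite subset of $S\setminus\alpha$ lies in a member of $\mathcal D$. Absorption passes to subsets of $S$ and is unaffected by countable changes in $S$. A family absorbs each of its members. Moreover:

\smallskip
$(*)$ If $\FF$ absorbs $S_i$ for all $i<\omega$, and each finite subset of $S$ lies in some $S_i$, then $\FF$ absorbs $S$.

\smallskip
The next proof adapts the use of Ulam's matrix in the Erd\H{o}s--Alaoglu theorem on countably many measures [7].

\st{4.2. Lemma.} If none of the families $\FF_n$ $(n<\omega)$ absorbs $U$, there are pairwise disjoint $S_n\subseteq U$ such that $\FF_n$ does not absorb $S_n$.

Proof. It suffices, given $n$, to find $S\subseteq U$ such that $\FF_n$ does not absorb $S$ and no $\FF_m$ absorbs $U\setminus S$; the lemma then follows by recursion. Fix injections $u_\xi:\xi\to\omega$ for $\xi<\omega_1$, and set
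$$S_{\alpha,i}=\{\xi\in U:\xi>\alpha,\ u_\xi(\alpha)<i\}.$$
For each $\alpha$, by $(*)$, there is $i$ such that $\FF_n$ does not absorb $S_{\alpha,i}$. One $i$ serves for an uncountable set $I$ of $\alpha$. A finite set $w$ meets $S_{\alpha,i}$ for at most $i\cdot|w|$ values of $\alpha$. So by $(*)$ each $\FF_m$ absorbs $U\setminus S_{\alpha,i}$ for only finitely many $\alpha$. Take $\alpha\in I$ outside these countably many finite sets, and let $S=S_{\alpha,i}$.\eop

\st{4.3. Lemma.} Let $F$ be small in the subcube $[f]$, and let $\GG$ be a countable set of families, none of which absorbs $U_f$. There is $f'\supseteq f$ such that $[f']\cap F=\emptyset$ and no member of $\GG$ absorbs $U_{f'}$.

Proof. Write $F=\bigcup_nF_n$ with no $F_n$ thick, and let $Z$ be countable and dense in $K$. For $z\in Z$ let
$$\FF_{n,z}=\bigl\{\{\xi:x(\xi)=z(\xi)\}:x\in F_n\bigr\}.$$
If $\FF_{n,z}$ absorbed $U_f$ for every $z\in Z$, then $F_n$ would be thick. So some $\FF_{n,z_n}$ does not absorb $U_f$. Apply 4.2 to the families $\FF_{n,z_n}$ together with the members of $\GG$. Let $S_n$ be the set obtained for $\FF_{n,z_n}$, and put $f'=f\cup\bigcup_n z_n\res S_n$.

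A point of $[f']\cap F_n$ would place $S_n$ inside a member of $\FF_{n,z_n}$, which is impossible. The sets obtained for the members of $\GG$ lie in $U_{f'}$, and this gives the second assertion.\eop

\medskip
To repeat this step $\omega_1$ times, we let a forcing condition promise that certain families will never absorb its free coordinates. Promises are used in a similar way to specialize trees without adding reals [12](Chapter V).

\st{4.4. Theorem.} Assume PFA. If $K=\bigcup_{\gamma<\omega_1}P_\gamma$, then some $P_\gamma$ is ample in some subcube.

Proof. Let $\QQ$ consist of the pairs $p=(f_p,\GG_p)$ in which $f_p$ is a partial function from $\omega_1$ to $\{0,1\}$, and $\GG_p$ is a countable set of families, none absorbing $U_p=U_{f_p}$. We require $\{\emptyset\}\in\GG_p$, so that $U_p$ is uncountable. Stronger conditions have larger coordinates.

We show that $\QQ$ is proper. If $p\in\QQ$ and $D\subseteq\QQ$ is dense, then
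$$\FF=\{U_q:q\in D,\ q\leq p\}\quad\mbox{absorbs }U_p.$$
For otherwise $(f_p,\GG_p\cup\{\FF\})$ is a condition. It has an extension $q\in D$, and then $\FF$ fails to absorb its own member $U_q$.

Let $N$ be a countable elementary submodel of a large $H(\theta)$ with $\QQ\in N$, let $p_0\in\QQ\cap N$, and let $\delta=N\cap\omega_1$. Consider $p\in\QQ\cap N$ and a dense $D\in N$. By the preceding paragraph and elementarity, the subsets
$$\{q\in D\cap N:q\leq p,\ \xi\in U_q\}\qquad(\xi\in U_p\setminus\delta)$$
of the countable set $D\cap N$ have the finite intersection property. Since $\mathfrak p>\omega_1$, there is a sequence $\langle q^{p,D}_m:m<\omega\rangle$ of extensions of $p$ in $D\cap N$, repetitions allowed, which is eventually in each of them. For $\xi\in U_p\setminus\delta$ choose $b_\xi(p,D)$ such that $\xi\in U_{q^{p,D}_m}$ for all $m\geq b_\xi(p,D)$. For the other $\xi\geq\delta$ put $b_\xi(p,D)=0$.

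There are countably many pairs $(p,D)$, and $\mathfrak b>\omega_1$. So there is a function $b$ on these pairs such that the increasing sets
$$T_k=\{\xi\in\omega_1\setminus\delta:b_\xi\leq b+k\mbox{ everywhere}\}\qquad(k<\omega)$$
cover $\omega_1\setminus\delta$. Thus for all $p,D$ as above and all $k$, some $q\leq p$ in $D\cap N$ satisfies $U_p\cap T_k\subseteq U_q$.

List the dense sets in $N$ as $D_n$. List the families of subsets of $\omega_1$ which belong to $N$ as $\FF_n$, each infinitely often. Given $p_n\in N$, choose $k_n$ larger than the earlier $k_m$ so that, if $\FF_n\in\GG_{p_n}$, then $\FF_n$ does not absorb $U_{p_n}\cap T_{k_n}$. This is possible by $(*)$. Then choose $p_{n+1}\leq p_n$ in $D_n\cap N$ with $U_{p_n}\cap T_{k_n}\subseteq U_{p_{n+1}}$.

For $f=\bigcup_nf_{p_n}$ we have $U_f\supseteq U_{p_n}\cap T_{k_n}$ for every $n$. Hence $(f,\bigcup_n\GG_{p_n})$ is a condition. It extends every $p_n$, so it is $(N,\QQ)$-generic. This proves properness.

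Suppose now that the theorem fails. Given $p$ and $\gamma$, there is a countable partial function $s$ on $U_p$ such that $P_\gamma\cap[f_p\cup s]$ is small in $[f_p\cup s]$. By 4.3 some $q\leq p$ has $[f_q]\cap P_\gamma=\emptyset$. PFA gives a filter containing such a $q$ for every $\gamma$. The union of its functions extends to a point of $K$ which lies in no $P_\gamma$, a contradiction.\eop

\sect{\S5. $K\to(Y)^1_{\omega_1}$ for $Y\subseteq K$ with $|Y|\leq\omega_1$.}

Fix a nonempty $Y\subseteq K$ with $|Y|\leq\omega_1$, and an ample set $A_y$ for each $y\in Y$. We shall force an embedding $\varphi:K\to K$ with $\varphi(y)\in A_y$. A condition specifies finitely many values $\varphi(y)$ and finitely many coordinate functions of $\varphi$.

We use Todor\v{c}evi\'c's method of elementary submodels as side conditions [15]. Related constructions are Baumgartner's isomorphisms of $\aleph_1$-dense sets of reals [3], their analogue for the Cantor set [1], and the forcing of copies of $\omega_1$ into countably compact spaces [2]. Here the target sets need have no compactness, and ampleness takes its place.

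Let $\chi=(2^{\omega_1})^+$. A \emph{model} is a countable $N\prec H(\chi)$ containing $Y$ and $\langle A_y:y\in Y\rangle$ as elements. We write $\delta_N=N\cap\omega_1$. Let $\mathcal B$ be the set of continuous functions $K\to\{0,1\}$. Then $|\mathcal B|=\omega_1$, and $\mathcal B\cap N$ consists of the members of $\mathcal B$ which depend only on coordinates below $\delta_N$.

\st{5.1. Definition.} Let $\HH$ be the set of finite partial functions from $Y$ to $K$. A \emph{rule} is a finite partial function $e$ from $\omega_1$ to $\mathcal B$. A map $h\in\HH$ \emph{obeys} $e$ if
$$h(y)(\xi)=e(\xi)(y)\qquad(y\in\dom h,\ \xi\in\dom e).$$
A set $F\subseteq\HH$ is \emph{thick} if there are a countable $D\subseteq F$ and $\alpha<\omega_1$ such that each rule with domain disjoint from $\alpha$ is obeyed by a member of $D$. A map $h\in\HH$ is \emph{free over} a model $N$ if every $F\in N$ with $h\in F\subseteq\HH$ is thick.

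\st{5.2. Lemma.} Let $N$ be a model.

(a) If $h$ is free over $N$, $h\in F\subseteq\HH$, $F\in N$, and $e$ is a rule with domain disjoint from $\delta_N$, then some member of $F\cap N$ obeys $e$.

(b) The empty map is free over $N$. If $h$ is free over $N$, then so are its restrictions, and no value of $h$ lies in $N$.

(c) Let $M\in N$ be a model, let $h\in N$ be free over $M$, and let $k$ be free over $N$, with $\dom h\cap\dom k=\emptyset$. Then $h\cup k$ is free over $M$.

(d) If $h$ is free over $N$ and $y\in Y\setminus\dom h$, then $h\cup\{(y,x)\}$ is free over $N$ for all $x$ outside a small subset of $K$.

Proof. (a) The witnesses $D,\alpha$ to the thickness of $F$ may be taken in $N$. Then $D\subseteq N$ and $\alpha<\delta_N$.

(b) The empty map obeys every rule. If the set of maps having a restriction in $F$ is thick, then $F$ is thick; this gives the assertion about restrictions. For $x\in K\cap N$, the set of maps taking the value $x$ belongs to $N$. It is not thick, since none of its members obeys a rule which assigns the constant function $1-x(\xi)$ to $\xi$.

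For (c) and (d), given $F\subseteq\HH$, put
$$F_h=\{k\in\HH:h\cup k\in F\},\qquad F'=\{h\in\HH:F_h\mbox{ is thick}\}.$$
If $F'$ is thick, so is $F$. Indeed, take a countable witness $D'\subseteq F'$, and countable witnesses $D_h\subseteq F_h$ for $h\in D'$. Then $\{h\cup k:h\in D',\ k\in D_h\}$ is a witness for $F$, with the supremum of the associated ordinals.

(c) Let $h\cup k\in F\in M$. Then $k\in F_h\in N$, so $F_h$ is thick. Hence $h\in F'\in M$, so $F'$ and $F$ are thick.

(d) Let $F\in N$ be a subset of $\HH$ which is not thick. Then $F'\in N$ is not thick, so $h\notin F'$, and $F_h$ is not thick. It follows that $\{x:h\cup\{(y,x)\}\in F\}$ is not thick in $K$. There are only countably many such $F$.\eop

\medskip
Properness will require the coordinate functions of $\varphi$ below $\delta_N$ to lie in $N$. So $\varphi(y)\res\delta_N$ must be a function of $y\res\delta_N$, even for $y\notin N$. The next two notions arrange this.

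A point $y'\in Y\cap N$ is the \emph{twin} of $y\in Y$ in $N$ if $y'\res\delta_N=y\res\delta_N$. Distinct points of $Y\cap N$ differ below $\delta_N$, so there is at most one twin; we denote it by $y^N$. A point of $Y\cap N$ is its own twin. A \emph{guide} for $N$ is a map $\psi:Y\to\{0,1\}^{\delta_N}$ such that $\psi(y)$ depends only on $y\res\delta_N$. A point with a twin will copy the twin, and any other point will follow the guide.

\st{5.3. Definition.} The poset $\PP$ consists of all $p=(h,e,\NN,\langle\psi_N:N\in\NN\rangle)$ with the following properties.

(P1) $\NN$ is a finite set of models, and $\psi_N$ is a guide for $N$. For distinct $M,N\in\NN$, either $M,\psi_M\in N$ or $N,\psi_N\in M$.

(P2) $h\in\HH$ is one-to-one, $h(y)\in A_y$ for $y\in\dom h$, and $e$ is a rule obeyed by $h$.

(P3) For $N\in\NN$, the functions $h$ and $e$ send arguments in $N$ to values in $N$, and $h\setminus N$ is free over $N$.

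(P4) Let $N\in\NN$ and $y\in\dom h$. Put $J_N=[\delta_M,\delta_N)$ if $M$ is the predecessor of $N$ in $\NN$, and $J_N=[0,\delta_N)$ if $N$ is least. If $y^N$ exists, then $y^N\in\dom h$ and $h(y)$ agrees with $h(y^N)$ on $J_N$. If not, then $h(y)$ agrees with $\psi_N(y)$ on $J_N\setminus\dom e$.

We put $q\leq p$ if each coordinate of $q$ contains the corresponding coordinate of $p$. Superscripts indicate the condition to which a coordinate belongs.

\medskip
Let $\delta_p$ be the largest $\delta_N$ with $N\in\NN$, or $0$ if $\NN=\emptyset$. Define $\Psi_p:Y\to\{0,1\}^{\delta_p}$ by setting, for $\xi\in J_N$,
$$\Psi_p(y)(\xi)=\begin{cases}
e(\xi)(y)&\mbox{if }\xi\in\dom e,\\
h(y^N)(\xi)&\mbox{if $y^N$ exists and lies in }\dom h,\\
\psi_N(y)(\xi)&\mbox{otherwise.}
\end{cases}$$
The first two clauses agree when both apply, because then $e(\xi)\in N$. For $N\in\NN$, the sequence $\Psi_p(y)\res\delta_N$ depends only on $y\res\delta_N$. By (P4),
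$$\Psi_p(y)\subseteq h(y)\qquad\mbox{for }y\in\dom h.$$

For $N\in\NN$ let $p|N$ be obtained by intersecting each coordinate of $p$ with $N$. This is a condition, by 5.2(b). It belongs to $N$, and $\Psi_{p|N}(y)\subseteq\Psi_p(y)$ for all $y$.

If $N$ is a model with $p\in N$, then adjoining $N$ to $p$, with any guide, gives a condition. We call this \emph{adding a model on top}. Any given element of $H(\chi)$ can be put into the new model.

\st{5.4. Lemma.} Let $p\in\PP$ be as in 5.3, let $y\in Y\setminus\dom h$, and suppose that $N$ is the least model of $p$ containing $y$. Assume that every twin of $y$ in a model of $p|N$ lies in $\dom h$. Let $s\in N$ be a function from a countable ordinal to $\{0,1\}$ which extends $\Psi_{p|N}(y)$ and satisfies
$$s(\xi)=e(\xi)(y)\qquad(\xi\in\dom s\cap\dom e).$$
Then there is $x\in[s]\cap N$ such that adjoining $(y,x)$ to $h$ gives a condition.

Proof. Lengthening $s$ inside $N$, we may assume that $\dom e\cap\delta_N\subseteq\dom s$. Let $F$ be the set of $x\in A_y\cap[s]$ which are not values of $h\cap N$ and for which
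$$((h\cap N)\setminus M)\cup\{(y,x)\}\quad\mbox{is free over $M$ for every }M\in\NN\cap N.$$
Then $F\in N$. By 5.2(b),(d), $F$ differs from $A_y\cap[s]$ by a small set. Since $A_y$ is ample, $F$ is thick. The witnesses may be taken in $N$, so some $x\in F\cap N$ satisfies $x(\xi)=e(\xi)(y)$ for all $\xi\in\dom e\setminus\delta_N$.

The enlarged map obeys $e$. It is one-to-one because $h\setminus N$ has no values in $N$. For models below $N$, (P3) follows from 5.2(c), and (P4) holds at $y$ because $x$ extends $\Psi_{p|N}(y)$. Each remaining model contains $(y,x)$, so (P3) persists there and $y$ is its own twin.\eop

\st{5.5. Corollary.} If $y\in Y$ belongs to a model $N$ of $p$, then adjoining to $h^p$ finitely many suitable pairs from $N$ gives a condition with $y$ in the domain of its map.

Proof. Use induction on the position of $N$ in $\NN^p$. We may assume that $y\notin\dom h^p$ and that $N$ is the least model containing $y$. First add the twins of $y$ in the earlier models, obtaining $p'$. Then apply 5.4 with $s=\Psi_{p'|N}(y)$.\eop

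\medskip
The guides in a condition are arbitrary. The point of the next proof is to choose the guide of the top model generically.

\st{5.6. Lemma.} If Martin's Axiom holds and $\cc>\omega_1$, then $\PP$ is proper.

Proof. Let $N^*$ be a countable elementary submodel of a large $H(\theta)$ containing $\PP$ and the parameters of its definition. Let $p\in\PP\cap N^*$. Then $N=N^*\cap H(\chi)$ is a model, and $\PP\cap N^*\subseteq N$. Write $\nu=\delta_N$.

\smallskip
\emph{Step 1: the guide.} Let $\SSS$ consist of the maps $\sigma:Y\to\{0,1\}^\alpha$, of any length $\alpha<\omega_1$, for which there is $\beta<\omega_1$ such that $\sigma(y)$ depends only on $y\res\beta$. Say that $\tau$ \emph{extends} $\sigma$ if $\tau(y)\supseteq\sigma(y)$ for all $y$. Note that $\Psi_r\in\SSS$ for every $r\in\PP$. If $\sigma\in\SSS$ belongs to a model $M$, then $\sigma(y)$ depends only on $y\res\delta_M$.

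Consider a dense open set $D\subseteq\PP$ in $N^*$, a condition $u\in\PP\cap N$, a rule $e$, and a finite $Z\subseteq Y$. The last two need not belong to $N$. Let $E(D,u,e,Z)$ be the set of $\tau\in\SSS\cap N$ for which there is $r\in D\cap N$, with $r\leq u$, such that:

(i) $h^r$ obeys $e$, $\dom e^r\subseteq\delta_r$, and $\tau$ has length $\delta_r$;

(ii) for $y\in Z$, every twin of $y$ in a model of $r$ lies in $\dom h^r$;

(iii) for $y\in Z$, the sequence $\Psi_r(y)$ extends $\Psi_u(y)$ and agrees with $\tau(y)$ on $[\delta_u,\delta_r)\setminus\dom e$.

There are at most $\omega_1$ such sets $E$, and $\SSS\cap N$ is countable. By Martin's Axiom there is a filter $G$ on $\SSS\cap N$, with lengths cofinal in $\nu$, which for each such $E$ either meets $E$ or has a member with no extension in $E$. Put $\psi(y)=\bigcup_{\sigma\in G}\sigma(y)$. Then $\psi$ is a guide for $N$. Let $p^*$ result from adding $N$ on top of $p$, with guide $\psi$.

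We prove that $p^*$ is $(N^*,\PP)$-generic. Let $D\in N^*$ be dense and open, and let $q\leq p^*$. We must find a member of $D\cap N$ compatible with $q$. Extending $q$ into $D$ and then adding a model on top, we may assume that $q\in D$ and $\dom e^q\subseteq\delta_q$. Put
$$u=q|N,\qquad Z=\{y\in\dom h^q:y\mbox{ has no twin in }N\},\qquad E=E(D,u,e^q,Z).$$

\smallskip
\emph{Step 2: $G$ meets $E$.} It is enough to extend each sufficiently long $\sigma\in G$ to a member of $E$. So let $\sigma\in G$ have length $\alpha\geq\delta_u$, with $\alpha$ so large that
$$y\res\alpha\neq y'\res\alpha\qquad(y\in Z,\ y'\in\dom h^u).\eqno(1)$$
This holds for all large $\alpha<\nu$, by the definition of $Z$.

Let $F$ be the set of all maps $h^r\setminus M$, where
$$r\in D,\quad\dom e^r\subseteq\delta_r,\quad M\in\NN^r,\quad r|M=u,\quad\sigma\in M,\quad\psi^r_M\mbox{ extends }\sigma.$$
Then $F\in N^*\cap H(\chi)=N$, and the pair $(q,N)$ shows that $h^q\setminus N\in F$. By 5.2(a), some $k\in F\cap N$ obeys $e^q\setminus N$. By elementarity, $k\in F$ has witnesses $r,M\in N$. The map $h^r=h^u\cup k$ obeys all of $e^q$, since $h^u\subseteq h^q$ and $e^q\cap N=e^u\subseteq e^r$. Also $[\delta_u,\alpha)$ lies in the interval $J_M$ of $r$.

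The domain of $e^q\setminus N$ lies above $\delta_r$. So replacing $e^r$ by $e^r\cup e^q$ turns $r$ into a condition $r^+$. We now add to $r^+$ the twins required in (ii), starting with those in $M$.

Suppose that $y\in Z$ has a twin $y'$ in $M$. By (1), $y'$ is not in $\dom h^u=\dom h^r\cap M$. The points $y$ and $y'$ have the same twins in the models of $u$, and these lie in $\dom h^u$ by (P4) for $q$. In particular $y'$ belongs to no model of $u$, so $M$ is the least model of $r$ containing it. Define $s\in\{0,1\}^\alpha$ by
$$s(\xi)=\begin{cases}
\Psi_u(y')(\xi)&\mbox{if }\xi<\delta_u,\\
e^u(\xi)(y')&\mbox{if }\xi\in[\delta_u,\alpha)\cap\dom e^u,\\
\sigma(y')(\xi)&\mbox{otherwise.}
\end{cases}$$
Since $u,\sigma,y'\in M$, we have $s\in M$. By 5.4 we can add $y'$ with a value extending $s$. Do this for each of the finitely many such $y'$ in turn. Adding one of them does not affect the hypotheses of 5.4 for the others. Then use 5.5 to add the twins of the points of $Z$ in the later models of $r$.

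Finally discard $e^q\setminus N$, and call the result $r'$. Only finitely many pairs from $N$ have been added to $r$. Thus $r'\in N$ and $r'\leq r$, so $r'\in D$. Moreover $h^{r'}$ obeys $e^q$.

Let $y\in Z$. Then $\Psi_{r'}(y)$ extends $\Psi_u(y)$, because the twins of $y$ in the models of $u$ already lie in $\dom h^u$. It also agrees with $\sigma(y)$ on $[\delta_u,\alpha)\setminus\dom e^q$. If $y$ has no twin in $M$, this is because $\psi^r_M$ extends $\sigma$. If $y$ has the twin $y'$, it follows from the choice of $s$ and from $\sigma(y')=\sigma(y)$. Define
$$\tau(y)=\sigma(y)\cup\bigl(\Psi_{r'}(y)\res[\alpha,\delta_{r'})\bigr)\qquad(y\in Y).$$
Then $\tau\in\SSS\cap N$ extends $\sigma$, and $r'$ witnesses that $\tau\in E$.

\smallskip
\emph{Step 3: amalgamation.} Take $\tau\in G\cap E$, and now let $r\in D\cap N$ denote a witness for $\tau$. We claim:

\smallskip
(2) For $y\in\dom h^q$, every twin of $y$ in a model of $r$ lies in $\dom h^r$, and $\Psi_r(y)\subseteq h^q(y)$.

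\smallskip
Suppose first that $y$ has a twin $y'$ in $N$. Then $y'\in\dom h^u\subseteq\dom h^r$. The points $y,y'$ have the same twins in the models of $r$, and $\Psi_r(y)=\Psi_r(y')\subseteq h^r(y')=h^q(y')$. Also
$$h^q(y)\res\nu=\Psi_q(y)\res\nu=\Psi_q(y')\res\nu=h^q(y')\res\nu.$$
This gives (2) for $y$.

Suppose next that $y\in Z$. The assertion about twins is (ii). Below $\delta_u$, both $\Psi_r(y)$ and $h^q(y)$ agree with $\Psi_u(y)$. On $[\delta_u,\delta_r)\setminus\dom e^q$ both agree with $\psi(y)$, by (iii) and by (P4) for $q$. At $\xi\in\dom e^q\cap\delta_r$ both have the value $e^q(\xi)(y)$. So (2) holds.

Let $t$ be the coordinatewise union of $q$ and $r$. Since $r\in N$ and $r\leq q|N$, the relations $h^t,e^t$ are functions and (P1) holds. We check the other requirements.

(P2) The map $h^t$ is one-to-one because $h^q\setminus N$ has no values in $N$. By (i), $h^r$ obeys $e^q$. By (2) and $\dom e^r\subseteq\delta_r$, the map $h^q$ obeys $e^r$.

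(P3) For $M\in\NN^r$, the functions $h^t,e^t$ coincide with $h^r,e^r$ on arguments in $M$, and
$$h^t\setminus M=(h^r\setminus M)\cup(h^q\setminus N)$$
is free over $M$ by 5.2(c). Every other model of $t$ contains $r$, and (P3) there is inherited from $q$.

(P4) For $M\in\NN^r$ the interval $J_M$ is the same in $t$ as in $r$. The requirement is inherited from $r$ for points of $\dom h^r$, and follows from (2) for points of $\dom h^q$. For every other model $M$ of $t$, the interval $J_M$ of $t$ is contained in that of $q$. The requirement is inherited from $q$ for points of $\dom h^q$, and the points of $\dom h^r$ are their own twins in $M$.

Thus $t$ is a common extension of $q$ and $r$.\eop

\st{5.7. Theorem.} Assume PFA. Let $Y\subseteq K$ with $|Y|\leq\omega_1$, and let $A_y$ be ample for each $y\in Y$. There is an embedding $\varphi:K\to K$ such that $\varphi(y)\in A_y$ for all $y\in Y$.

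Proof. We may assume $Y\neq\emptyset$. Each of the following requirements holds on a dense subset of $\PP$.

(a) \emph{A given $y\in Y$ lies in $\dom h$.} Add a model containing $y$ on top, and apply 5.5.

(b) \emph{A given $\xi<\omega_1$ lies in $\dom e$.} Suppose $\xi\notin\dom e$. After adding a model on top, let $N$ be the least model with $\xi<\delta_N$. For $y\in\dom h$ the value $h(y)(\xi)=\Psi_p(y)(\xi)$ depends only on $y\res\delta_N$. As $\dom h$ is finite, some $g\in\mathcal B\cap N$ satisfies $g(y)=h(y)(\xi)$ for all $y\in\dom h$. Setting $e(\xi)=g$ gives a condition.

(c) \emph{For a given $\eta<\omega_1$, the value $z(\eta)$ is a function of $\langle e(\xi)(z):\xi\in\dom e\rangle$, for $z\in K$.} Since $h$ is one-to-one, there is a finite $w\subseteq\omega_1$ such that the restrictions $h(y)\res w$ are distinct. By (b), which does not change $h$, we may assume $w\subseteq\dom e$. Take $\xi\geq\delta_p$ outside $\dom e$. With addition modulo $2$, choose $g:\{0,1\}^w\to\{0,1\}$ such that $g(h(y)\res w)=h(y)(\xi)+y(\eta)$ for $y\in\dom h$. Set
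$$e(\xi)(z)=z(\eta)+g\bigl(\langle e(\zeta)(z):\zeta\in w\rangle\bigr).$$
The enlarged rule is obeyed by $h$, and it determines $z(\eta)$.

By 5.6 and PFA, some filter meets these $\omega_1$ dense sets. Let $e$ be the union of its rules, and define $\varphi(z)(\xi)=e(\xi)(z)$. By (b), $\varphi$ is a continuous map $K\to K$. By (c) it is one-to-one, hence an embedding. By (a) and (P2), $\varphi(y)\in A_y$ for each $y\in Y$.\eop

\st{5.8. Theorem.} Assume PFA. For a space $Y$ with at least two points and a cardinal $\lambda\geq2$, these statements are equivalent.

(a) $K\to(Y)^1_\lambda$.

(b) $Y$ is a Tychonoff space, and $|Y|$, $wY$ and $\lambda$ are at most $\omega_1$.

Proof. (a) $\Rightarrow$ (b). Since $Y\subseteq_hK$, the space $Y$ is Tychonoff, $wY\leq\omega_1$ and $|Y|\leq|K|=\omega_2$. Theorem 2.2 excludes $|Y|=\omega_2$. A one-to-one coloring of $K$ excludes $\lambda\geq\omega_2$.

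(b) $\Rightarrow$ (a). By 1.1 we may assume $Y\subseteq K$. Given a coloring with at most $\omega_1$ colors, 4.4 provides a color class which is ample in a subcube. Identify that subcube with $K$, and apply 5.7 with every $A_y$ equal to the trace of this class.\eop

\st{5.9. Corollary.} The relations $K\to(\omega_1)^1_2$ and $K\to(\omega_1+1)^1_{\omega_1}$ hold under PFA and fail under $V=L$. Hence they are independent of ZFC, if a supercompact cardinal is consistent.

Proof. Combine 5.8 and 3.1.\eop

\st{5.10. Remark.} Theorem 5.8 holds for any Tychonoff space of weight $\omega_1$ which contains $K$, for instance $[0,1]^{\omega_1}$ or $\mathbb R^{\omega_1}$. The positive relations pass to the larger space. The proof of (a) $\Rightarrow$ (b) applies because such a space has cardinality $2^{\omega_1}$.

\sect{\S6. Questions.}

The proof of 5.7 uses one dense set for each coordinate, so it does not reach spaces of larger weight.

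\st{6.1. Question.} Does PFA imply $\{0,1\}^{\cc}\to(Y)^1_2$ for every Tychonoff space $Y$ with $|Y|\leq\omega_1$?\eop

\medskip
We do not know whether large cardinals are needed in 5.8.

\st{6.2. Question.} Is the equivalence in 5.8 consistent relative to ZFC alone? Does it follow from Martin's Axiom with $\cc=\omega_2$?\eop

\medskip
By 1.1(c), a version of 5.7 one cardinal higher would bear directly on $\omega^*$. Corollary 2.3 leaves this case open.

\st{6.3. Question.} Is it consistent with $\cc>\omega_1$ that $\omega^*\to(Y)^1_2$ for every $P$-space $Y\subseteq_h\omega^*$ with $|Y|\leq\cc$?\eop

\bigskip
\begin{center}
{\large List of References}
\end{center}

[1] S. Baldwin and R. E. Beaudoin. Countable dense homogeneous spaces under Martin's axiom. Israel J. Math. 65 (1989), 153--164.

[2] Z. Balogh. On compact Hausdorff spaces of countable tightness. Proc. Amer. Math. Soc. 105 (1989), 755--764.

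[3] J. E. Baumgartner. All $\aleph_1$-dense sets of reals can be isomorphic. Fund. Math. 79 (1973), 101--106.

[4] R. Carvalho, G. Fernandes and L. R. Junqueira. Partitions of topological spaces and a new club-like principle. arXiv:2204.03579.

[5] W. W. Comfort, A. Kato and S. Shelah. Topological partition relations of the form $\omega^*\to(Y)^1_2$. arXiv:math/9305206.

[6] R. Engelking. General Topology. Heldermann Verlag. Berlin. 1989.

[7] P. Erd\H{o}s. Some remarks on set theory. Proc. Amer. Math. Soc. 1 (1950), 127--141.

[8] M. Foreman, M. Magidor and S. Shelah. Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I. Ann. of Math. 127 (1988), 1--47.

[9] T. Jech. Set Theory. Third edition. Springer-Verlag. Berlin. 2003.

[10] I. Juh\'asz. HFD and HFC type spaces, with applications. Topology Appl. 126 (2002), 217--262.

[11] P. Komj\'ath and W. Weiss. Partitioning topological spaces into countably many pieces. Proc. Amer. Math. Soc. 101 (1987), 767--770.

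[12] S. Shelah. Proper and Improper Forcing. Second edition. Springer-Verlag. Berlin. 1998.

[13] S. Shelah. Anti-homogeneous partitions of a topological space. Sci. Math. Jpn. 59 (2004), 203--255. Preprint: On Arhangelskii's problem, arXiv:math/9906025.

[14] D. T. Soukup and L. Soukup. Infinite combinatorics plain and simple. arXiv:1705.06195.

[15] S. Todor\v{c}evi\'c. Partition Problems in Topology. Contemp. Math. 84. Amer. Math. Soc. 1989.

[16] W. Weiss. Partitioning topological spaces. In: Mathematics of Ramsey Theory, pp. 154--171. Springer-Verlag. 1990.

[17] W. Weiss. Weiss's questions. In: Open Problems in Topology, pp. 77--84. North-Holland. 1990.

\end{document}
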